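\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Z}{\mathcal Z}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\wh}{\widehat}

\newtheorem{hyp}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Sharp Concentration Bounds for Two-Sample Rank Processes and Optimal Rates in Bipartite Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

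\begin{document}
\maketitle

\begin{abstract}
Many of the ROC summaries used to train and compare scoring rules are two-sample linear rank statistics. Cl\'emen\c{c}on, Limnios and Vayatis bounded their fluctuations uniformly over a {\sc VC} class of scoring functions, for a smooth score-generating function, smooth score densities and a restricted range of deviations. In this paper, the worst-case size of these fluctuations is determined up to absolute constants, for every integrable nondecreasing score-generating function, all sample sizes, every dimension $V\ge5$ and every confidence level $1-\delta\ge 7/8$. The upper bound holds for arbitrary distributions, and the lower bound applies to every estimator. In particular, for samples of comparable sizes, the rate $1/\sqrt N$ holds if and only if the score-generating function lies in the small Lebesgue space $L^{(2}$. The main tool is an entropy bound for nested sets in a {\sc VC} class. Empirical maximizers of the usual ranking criteria are next shown to be minimax optimal.
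\end{abstract}

\section{Introduction}

In bipartite ranking, one observes two independent i.i.d.\ samples in a measurable space $\Z$: positive instances $X_1,\dots,X_n$ with distribution $G$, and negative instances $Y_1,\dots,Y_m$ with distribution $H$. The aim is to find a scoring function $s:\Z\to\RR$ that places the positive instances at the top of the list. The ROC curve describes the performance of $s$ completely, but algorithms usually optimize a scalar summary of it, such as the AUC \cite{AG05,CLV08}, the local AUC \cite{CV07} or the DCG \cite{CZ06}. Cl\'emen\c{c}on, Limnios and Vayatis \cite{CLV21} studied these summaries together, as two-sample linear rank statistics $\wh W^\phi_{n,m}(s)$ with score-generating function $\phi$. Generalization is then governed by the maximal deviation from the population criterion $W_\phi$ over a class $\Sc_0$,
\begin{equation}\label{eq:Delta}
\Delta_\phi=\sup_{s\in\Sc_0}\Big|\frac1n\wh W^\phi_{n,m}(s)-W_\phi(s)\Big| .
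\end{equation}
With $N=n+m$ and $p$ the proportion of positive instances, their main result (Theorem 5 therein) reads
\begin{equation}\label{eq:old}
\PP\{\Delta_\phi>t\}\le C_2e^{-pC_3Nt^2}\quad\text{for}\quad C_1/\sqrt{pN}\le t\le C_4\min(p,1-p),
\end{equation}
where the constants depend on $\phi$ and on the {\sc VC} dimension in an unspecified way. It assumes that $\phi\in\mathcal C^2([0,1])$ and that the scores have densities with two bounded derivatives. The local AUC and the median, logrank and van der Waerden statistics are thus left out.

The later exponential inequalities of \cite{CLV23,LC24} use the same linearization and concern a single statistic with smooth $\phi$. The symmetrization method of \cite{MP19} also requires smoothness. Uniform bounds exist for particular nonsmooth criteria, see \cite{CV07,KNJ15,NA16}, and a minimax lower bound for the AUC can be found in \cite{MLZ26}. For a single statistic, the classic theory covers unbounded scores: H\'ajek \cite{Haj68} works with square integrable $\phi$, and Hoeffding \cite{Hoe73} studies the centering. To our knowledge, no uniform bound was available for unbounded $\phi$, and the dependence of \eqref{eq:Delta} on $\phi$ was unknown.

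In the present paper, we exhibit a deterministic quantity $\rho_\phi$, a function of $\phi$, $n$, $m$, the dimension $V$ and $\delta$, such that $\Delta_\phi\le C\rho_\phi$ with probability at least $1-\delta$, while no estimator of $W_\phi$ can guarantee an error below $c\rho_\phi$. Both constants are absolute, and $\phi$ is only assumed to be nondecreasing and integrable. The result extends \eqref{eq:old} to all $t>0$ and all Lipschitz $\phi$, with no condition on $G$ and $H$. It also shows that square integrability of $\phi$ does not suffice for a uniform $1/\sqrt N$ rate, and that a jump of $\phi$ changes the dependence on $p$. We do not linearize. As in Pyke and Shorack \cite{PS68}, the statistic is written as an integral of a two-sample empirical process. Local maximal inequalities for {\sc VC} classes \cite{GK06,Bar16} control this process at each depth of the list separately, which is not sharp in general. The new ingredient is an inequality that handles all depths jointly.

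Section \ref{sec:prelim} introduces the notation. The concentration bound and its converse are stated in Section \ref{sec:main} and applied to empirical maximizers in Section \ref{sec:erm}. Section \ref{sec:ex} works out the rate for the usual criteria. The proofs are in the Appendix.

\section{Motivation and Preliminaries}\label{sec:prelim}

We first define the criteria in a way that allows for ties. Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. We write $Pf=\int f\,dP$ and $a\vee b=\max(a,b)$, and we set
\[
p=n/N,\qquad q=\min(p,1-p),\qquad F=pG+(1-p)H .
\]
The empirical versions of $G$, $H$ and $F$ are $\wh G$, $\wh H$ and $\wh F$.

\subsection{Bipartite Ranking and ROC Analysis}

A \emph{threshold test} of $s$ is a function $f=\I\{s>t\}+\lambda\I\{s=t\}$ with $t\in[-\infty,\infty]$ and $\lambda\in[0,1]$. These tests are totally ordered, and the points $(Hf,Gf)$ form the ROC curve of $s$. The points $(Ff,pGf)$ form a linear image of this curve. It is the graph of a nondecreasing $1$-Lipschitz function $\Gamma_s:[0,1]\to[0,p]$, called the \emph{gain curve}: $\Gamma_s(u)$ is the positive mass in the top fraction $u$ of the pooled population. Its empirical version $\wh\Gamma_s$ is defined from $(\wh Ff,p\wh Gf)$. Two symmetries will be useful:
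\begin{equation}\label{eq:sym}
\Gamma_{-s}(u)=p-\Gamma_s(1-u),\quad\text{and exchanging the samples turns $\Gamma_s(u)$ into $u-\Gamma_s(u)$.}
\end{equation}

\subsection{Two-Sample Linear Rank Statistics}

\begin{definition}{\sc (Ranking criteria)}
For $\phi:(0,1)\to\RR$ nondecreasing and integrable, set
\[
\wh W^\phi_{n,m}(s)=\sum_{i=1}^n\phi\Big(\frac{\mathrm{Rank}(s(X_i))}{N+1}\Big),\qquad W_\phi(s)=\frac1p\int_0^1\phi(1-u)\,d\Gamma_s(u).
\]
Ranks are taken in the pooled sample, and tied observations share equally the values of $\phi$ attached to the ranks they occupy.
\end{definition}

When the distribution function $F_s$ of $s$ under $F$ is continuous, we have $W_\phi(s)=\E[\phi(F_s(s(X_1)))]$, as in \cite{CLV21}. If $\phi_N$ denotes the function equal to $\phi(i/(N+1))$ on $((i-1)/N,i/N)$, then
\begin{equation}\label{eq:rep}
\frac1n\wh W^\phi_{n,m}(s)=\frac1p\int_0^1\phi_N(1-u)\,d\wh\Gamma_s(u).
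\end{equation}

\section{Concentration Inequalities for Two-Sample Rank Processes}\label{sec:main}

This section determines the worst-case order of magnitude of \eqref{eq:Delta}. As in \cite{CLV21}, suprema are assumed to be measurable (one may take $\Sc_0$ countable). Only two hypotheses are needed.

\begin{hyp}\label{h:phi}
The function $\phi:(0,1)\to\RR$ is nondecreasing and integrable.
\end{hyp}

\begin{hyp}\label{h:vc}
The level sets $\{s>t\}$, for $s\in\Sc_0$ and $t\in\RR$, form a class of {\sc VC} dimension at most $V$, where $V\ge1$ is an integer.
\end{hyp}

\begin{remark}{\sc (On the complexity assumption)}
Assumption \ref{h:vc} says that $\Sc_0$ is {\sc VC}-major. It holds with $V=d+1$ when $\Sc_0$ lies in a vector space of dimension $d$. The proofs in \cite{CLV21} use the {\sc VC} property of both the level sets and the comparison sets $\{(z,z'):s(z')\le s(z)\}$. The second implies the first: if the level sets shatter $2k$ points, the comparison sets shatter $k$ pairs.

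The {\sc VC}-subgraph property alone would not be enough, even for \eqref{eq:old}. Let $G=H$ be uniform on $[0,1)$, let $(\pi_k)$ enumerate the maps that permute the dyadic intervals of one generation, and let $\chi$ be the quantile function of a smooth density supported by $[0,1]$. The functions $s_k=2k+\chi\circ\pi_k$ have nested subgraphs and smooth score densities. Yet almost surely one of them ranks all the $X_i$ first, so that $\Delta_\phi\ge m/(2N+2)$ for $\phi(u)=u$.
\end{remark}

\noindent{\bf Entropy of nested sets.} The level sets of one scoring function are nested. The next result shows that this lowers their joint complexity. Let $\A$ be a class of subsets of a finite set, with {\sc VC} dimension at most $V$, and let $Q$ be a measure of total mass at most $1$ on that set. A \emph{$j$-chain} is a sequence $A_1\supset\dots\supset A_j$ in $\A$ with $Q(A_k)\le4^{-k}$ for all $k$.

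\begin{proposition}\label{p:chain}
Let $0<\eps\le1/2$. Consider a family of $j$-chains in which any two distinct members satisfy $Q(A_k\triangle A'_k)>3\eps4^{-k}$ for some $k$. Then the family has at most $\exp\{CVj\log^2(1/\eps)\}$ members.
\end{proposition}

For fixed $\eps$, the classic packing bound costs $Vk$ for the set $A_k$, hence $Vj^2$ in total. The proposition says that a whole chain costs no more than this bound allows for its last set. The proof, in Appendix \ref{pf:chain}, is a compression argument.

\medskip
\noindent{\bf The rate.} Fix $\delta\in(0,1)$ and set $x=\log(1/\delta)$. The function $\phi$ enters through its \emph{spread}, the nonincreasing function
\[
\psi(u)=\phi(1-u)-\phi(u)\quad(0<u<1/2),\qquad \psi(u)=0\quad(u\ge1/2).
\]
For a nondecreasing function $b:(0,\infty)\to[0,\infty)$, define the modulus
\[
\Omega(b)=\sup_E\int_E\big\{\psi(u)-\psi(u+b(u))\big\}\,du ,
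\]
where $E$ ranges over the Borel subsets of $(0,1/2)$ of Lebesgue measure $q$. Let $\G$ be the set of nonnegative sequences $g$ such that $\sum_{k\le j}g_k^2\le Vj+x$ for all $j\ge1$, and put
\[
\tau=\frac{V\log(e+N/V)+x}{N},\qquad b_g(u)=\tau+\frac1{\sqrt N}\sum_{k\ge1:\ 4^{-k}<u}2^{-k}g_k .
\]

\begin{definition}{\sc (Rate of the rank process)}
\begin{equation}\label{eq:rho}
\rho_\phi=\frac1p\left[\psi(q)\min\Big\{q,\sqrt{\frac{q(V+x)}N}\Big\}+\sup_{g\in\G}\Omega(b_g)\right].
\end{equation}
\end{definition}

The first term is the sampling error of the smaller sample. In the second, $E$ is the part of the list occupied by the smaller population, and $b_g(u)$ is the error made on the rank of an instance at depth $u$.

\begin{theorem}\label{t:upper}
Suppose that Assumption \ref{h:vc} holds. For all distributions $G,H$, all $n,m\ge1$ and all $\delta\in(0,1)$, with probability at least $1-\delta$,
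\[
\sup_{s\in\Sc_0}\Big|\frac1n\wh W^\phi_{n,m}(s)-W_\phi(s)\Big|\le C\rho_\phi
\]
simultaneously for all $\phi$ satisfying Assumption \ref{h:phi}.
\end{theorem}

The next theorem shows that the bound cannot be improved for any value of the parameters in its range, even by replacing the rank statistic with another estimator.

\begin{theorem}\label{t:lower}
Let $\phi$ satisfy Assumption \ref{h:phi}, and let $n,m\ge1$, $V\ge5$ and $\delta\le1/8$. There is a finite class $\Sc_0$ satisfying Assumption \ref{h:vc} with the following property. For every estimator $(\widetilde W(s))_{s\in\Sc_0}$ based on the two samples, there is a pair $(G,H)$, under which all the $F_s$ are continuous, such that
\[
\PP\Big\{\sup_{s\in\Sc_0}|\widetilde W(s)-W_\phi(s)|\ge c\rho_\phi\Big\}\ge\delta .
\]
\end{theorem}

The proofs are in Appendices \ref{pf:upper} and \ref{pf:lower}. When the samples have comparable sizes, the rate has a closed form. For a nonincreasing $f\ge0$ on $(0,1)$, let
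\[
\|f\|_{(2}=\int_0^1\Big(\int_0^tf^2\Big)^{1/2}\frac{dt}{t\sqrt{\log(e/t)}} .
\]
Applied to decreasing rearrangements, this is an equivalent norm of the small Lebesgue space $L^{(2}$, see \cite{FK04}.

\begin{proposition}\label{p:closed}
Let $\psi_\tau(u)=\psi(u\vee\tau)$ and
\[
\bar\rho_\phi=\int_0^\tau\psi+\sqrt{\frac VN}\,\|\psi_\tau\|_{(2}+\sqrt{\frac xN}\,\|\psi_\tau\|_2 .
\]
Then $cq\bar\rho_\phi\le p\rho_\phi\le C\bar\rho_\phi$.
\end{proposition}

\begin{corollary}\label{c:rootN}
Under Assumptions \ref{h:phi} and \ref{h:vc}, for all $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\Delta_\phi\le\frac{C}{p\sqrt N}\Big(\sqrt V\,\|\psi\|_{(2}+\sqrt{\log(1/\delta)}\,\|\psi\|_2\Big).
\]
Conversely, fix $V\ge5$ and $\delta\le1/8$, and let $N\to\infty$ with $q$ bounded away from $0$. If $\|\psi\|_{(2}=\infty$, then $\sqrt N\rho_\phi\to\infty$, so that no estimator attains the rate $1/\sqrt N$.
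\end{corollary}

Both are proved in Appendix \ref{pf:closed}. Notice that the tail is sub-Gaussian at all confidence levels, even when $\phi$ is unbounded.

\section{Performance of Empirical Maximizers in Bipartite Ranking}\label{sec:erm}

Let $\hat s$ maximize $\wh W^\phi_{n,m}$ over $\Sc_0$. Since $\sup_{\Sc_0}W_\phi-W_\phi(\hat s)\le2\Delta_\phi$, Theorem \ref{t:upper} gives the following strengthening of Corollary 7 in \cite{CLV21}.

\begin{corollary}\label{c:erm}
Under Assumptions \ref{h:phi} and \ref{h:vc}, with probability at least $1-\delta$,
\[
\sup_{s\in\Sc_0}W_\phi(s)-W_\phi(\hat s)\le C\rho_\phi .
\]
\end{corollary}

In the usual situations, no learning rule with values in $\Sc_0$ does better.

\begin{proposition}\label{p:learn}
Let $\phi$ satisfy Assumption \ref{h:phi}, and let $V\ge5$ and $\delta\le1/8$. Suppose either that $n=m$, or that $n\le m$ and $u\mapsto\phi(u)+\phi(1-u)$ is nonincreasing on $(0,1/2]$. There is a finite class $\Sc_0$ satisfying Assumption \ref{h:vc} such that, for every rule $\tilde s$ with values in $\Sc_0$, some pair $(G,H)$ gives
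\[
\PP\Big\{\max_{s\in\Sc_0}W_\phi(s)-W_\phi(\tilde s)\ge c\rho_\phi\Big\}\ge\delta .
\]
\end{proposition}

The monotonicity condition says that $\phi$ varies at least as much near the top of the list as near the bottom. It holds when $\phi$ is convex, antisymmetric about $(1/2,\phi(1/2))$, or constant on $(0,1/2]$. The proof is in Appendix \ref{pf:lower}.

\section{Examples}\label{sec:ex}

We now evaluate the rate for the usual criteria. The elementary bounds of Lemma \ref{l:scales} are used freely. Since no constant in Section \ref{sec:main} depends on $\phi$, the function $\phi$ may also vary with $N$, as it does for the DCG.

\paragraph{Lipschitz scores.} Let $\phi$ be $L$-Lipschitz. Then $\psi\le L$ and $\psi$ is $2L$-Lipschitz, while $b_g\le C\sqrt{(V+x)/N}$ whenever $V+x\le N$. Hence $p\rho_\phi\le CL\sqrt{q(V+x)/N}$, which yields
\begin{equation}\label{eq:lip}
\PP\{\Delta_\phi>t\}\le\exp\big(V-c\,nt^2/L^2\big)\qquad\text{for all }t>0 .
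\end{equation}
This contains \eqref{eq:old}, as the slightly different conventions of \cite{CLV21} are immaterial. Changing $p$ by at most $1/N$ moves $W_\phi$ by at most $L/N$. When the $F_s$ are continuous, (F5) below shows that, with probability at least $1-\delta$, every group of ties has $\wh F$-mass at most $C\sqrt{(V+x)/N}$. Another tie rule then moves $\wh W^\phi_{n,m}/n$ by at most $L$ times this amount.

\paragraph{Criteria restricted to the top of the list.} For $\phi(u)=\I\{u>1-\alpha\}$ with $\alpha\le1/2$,
\begin{equation}\label{eq:step}
\rho_\phi\asymp\frac1p\min\{q,\alpha,\beta\},\qquad\text{where}\quad\beta=\sqrt{\frac{\alpha(V\log(e/\alpha)+x)}N}.
\end{equation}
Indeed, $\Omega(b_g)\le\min\{q,\alpha,b_g(\alpha)\}$ with $b_g(\alpha)\le\tau+C\beta$ and $\min(\alpha,\tau)\le2\beta$. The first term of \eqref{eq:rho} obeys the same bound. For the converse, take the least $k$ with $4^{-k}\le\alpha/2$, and let $g_k=\sqrt{Vk+x}$ be the only nonzero coordinate of $g$. Then $b_g\ge c\beta$ on $(\alpha/2,\alpha)$.

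The local AUC score $u\I\{u>1-\alpha\}$ is a mixture of such steps, with weight at least $1/2$ on the step at $1-\alpha$, so it has the same rate. For fixed $\alpha$ and $n\le m$, the rate is $\min\{1,\sqrt{N(V+x)}/n\}$ instead of $\sqrt{(V+x)/n}$. Uniform consistency therefore requires $n\gg\sqrt{VN}$.

\paragraph{Unbounded scores.} Let $q$ be bounded away from $0$ and let $\tau\le1/4$. The logrank and van der Waerden scores satisfy $\psi(u)\le C\log(1/u)$, so their rate is $\sqrt{(V+x)/N}$. For $\phi(u)=(1-u)^{-\gamma}$, Proposition \ref{p:closed} gives, up to constants depending on $\gamma$ and $q$,
\[
\sqrt{(V+x)/N}\ \ (0<\gamma<\tfrac12),\qquad\sqrt{\tau\log(e/\tau)}\ \ (\gamma=\tfrac12),\qquad\tau^{1-\gamma}\ \ (\tfrac12<\gamma<1).
\]
Finally, suppose that $\psi(u)\asymp u^{-1/2}\log^{-a}(e/u)$ near $0$. Then $\phi$ is square integrable as soon as $a>1/2$, but the uniform rate $1/\sqrt N$ holds if and only if $a>1$.

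\section{Conclusion}

The worst-case fluctuations of two-sample rank processes over {\sc VC}-major classes have been determined up to absolute constants, with no regularity condition on the score-generating function or on the distributions. The constants have not been optimized. The lower bounds are worst-case statements over classes and distributions, so they leave room for faster rates under noise conditions. For unbalanced samples, optimality of empirical maximizers has been proved only under the condition of Proposition \ref{p:learn}, whereas Theorems \ref{t:upper} and \ref{t:lower} need no such condition.

\appendix

\section{Definitions and Preliminary Results}

\subsection{Classic Results}

Below, $\A$ is a class of sets of {\sc VC} dimension at most $V$, and $Z_1,\dots,Z_M$ are i.i.d.\ with law $P$. We write $\mathbb Z(h)=\sum_{i\le M}(h(Z_i)-Ph)$.

\begin{itemize}
\item[(F1)] \emph{Packing} \cite{Hau95}. For $0<\eps\le1$, the class $\A$ is covered by $e(V+1)(2e/\eps)^V$ balls of radius $\eps$ for the distance $P(A\triangle A')$.
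\item[(F2)] \emph{Nets} \cite{HW87,BEHW89}. There is an absolute integer $C_0$ such that, if $M=C_0V$, then with probability at least $1/2$ every $A\in\A$ containing all the $Z_i$ has $P(A)\ge1/2$.
\item[(F3)] \emph{Symmetrization and chaining} \cite[Sections 2.2 and 2.3]{vdVW}. If $\mathcal H$ is a class of functions containing $0$, then $\E\sup_{\mathcal H}|\mathbb Z(h)|\le C\,\E\int_0^\infty\sqrt{\log\mathcal N(\eta)}\,d\eta$. Here $\mathcal N(\eta)$ is the Euclidean covering number of $\{(h(Z_i))_{i\le M}:h\in\mathcal H\}$ at radius $\eta$.
\item[(F4)] \emph{Talagrand's inequality}, in a form that follows from \cite{Bou02}. Suppose that $|h|\le B$ and $MPh^2\le v$ for all $h\in\mathcal H$, and let $Y=\sup_{\mathcal H}|\mathbb Z(h)|$. Then $Y\le2\E Y+\sqrt{2vy}+3By$ with probability at least $1-e^{-y}$.
\item[(F5)] \emph{{\sc VC} inequality} \cite[Theorems 3.2 and 3.4]{BBL05}. With probability at least $1-e^{-y}$, we have $\sup_{\A}|\mathbb Z(\I_A)|\le C\sqrt{M(V+y)}$.
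\end{itemize}
On a finite set, every trace of $\{s\ge t\}$ is a trace of some $\{s>t'\}$. The sets $\{s\ge t\}$ may therefore be added to the class in Assumption \ref{h:vc}, and $-\Sc_0$ satisfies this assumption as well.

\subsection{Elementary Properties of the Rate}

Set $\kappa_j=Vj+x$, and let $J$ be the least $j\ge1$ such that $N4^{-j}\le\kappa_j$.

\begin{lemma}\label{l:scales}
\begin{itemize}
\item[(i)] $4^{-J}\le\kappa_J/N\le2\tau$.
\item[(ii)] If $J\ge2$, then $4^j\kappa_j\le8N$ for all $j\le J$, and $\tau\le C4^{-J}$.
\item[(iii)] If $0<a\le\min(\tau,1)$, then $Na\le4(V\log(e/a)+x)$.
\item[(iv)] For $g\in\G$ and $0<u\le1$, we have $b_g(u)\le\tau+C\sqrt{u(V\log(e/u)+x)/N}\le C(u\vee\tau)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $J=1$, (i) is clear. If $J\ge2$, then $4^{J-1}\kappa_{J-1}<N$. This gives $J\le2\log(e+N/V)$, hence (i), and also $4^J\kappa_J\le8N$. Moreover, $N/V\le4^J\kappa_J/V$ gives $V\log(e+N/V)\le4\kappa_J$, and (ii) follows.

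For (iii), insert $\log(e+N/V)\le\log(e/a)+\log(1+Na/V)\le2\log(e/a)+Na/(2V)$ into $Na\le N\tau$.

For (iv), use $g_k\le\sqrt{\kappa_k}$ and
\begin{equation}\label{eq:tail}
\sum_{k\ge k_0}2^{-k}\sqrt{\kappa_k}\le C2^{-k_0}\sqrt{\kappa_{k_0}},
\end{equation}
with $k_0$ the least $k$ such that $4^{-k}<u$. This gives the first inequality. The second is clear if $\tau\ge1$. Otherwise, by monotonicity in $u$, it suffices to consider $u\ge\tau\ge V/N$. In that case $V\log(e/u)+x\le2N\tau\le2Nu$.
\end{proof}

Write $\psi=\psi_++\psi_-$, where $\psi_+(u)=\phi(1-u)-\phi(1/2)$ and $\psi_-(u)=\phi(1/2)-\phi(u)$ for $u<1/2$, and both vanish for $u\ge1/2$. The corresponding moduli $\Omega_\pm$ satisfy $\Omega_\pm\le\Omega\le\Omega_++\Omega_-$. A measure on $(0,\infty)$ is called \emph{admissible} if it has density at most $1$ and total mass at most $q$.

\begin{lemma}\label{l:Omega}
For nondecreasing $b,b'\ge0$ and admissible $\nu$,
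\[
\int\{\psi(u)-\psi(u+b(u))\}\,\nu(du)\le\Omega(b),\qquad\Omega(b+b')\le\Omega(b)+\Omega(b').
\]
In particular, $b'\le\lambda b$ implies $\Omega(b')\le\lceil\lambda\rceil\Omega(b)$. The same holds for $\Omega_\pm$.
\end{lemma}

\begin{proof}
The integrand is nonnegative and vanishes for $u\ge1/2$. The best $\nu$ is thus Lebesgue measure on a subset of $(0,1/2)$ of measure $q$ where the integrand is largest. Next, $T(u)=u+b(u)$ is increasing and does not contract distances, so it maps admissible measures to admissible measures. Since $b'(u)\le b'(T(u))$,
\[
\psi(u)-\psi(u+b(u)+b'(u))\le\{\psi(u)-\psi(T(u))\}+\{\psi(T(u))-\psi(T(u)+b'(T(u)))\}.
\]
Integrating gives subadditivity. Monotonicity in $b$ is obvious.
\end{proof}

\section{Technical Proofs}

\subsection{Proof of Proposition \ref{p:chain}}\label{pf:chain}

Let $S$ be the ground set and let $r=C_0V$. For each $k\le j$ and $B\subset S$, fix a set $\cl_k(B)\in\A$ that contains $B$ and has mass at most $4^{-k}$. If there is none, put $\cl_k(B)=\emptyset$. Describing a set by a few of its points is the idea of sample compression \cite{FW95}. Here the describing points are reused from one level to the next.

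\begin{lemma}\label{l:vol}
Let $I$ be a finite set whose elements have levels $l(i)\in\{1,\dots,j\}$. Let $\mathcal T$ be the set of $z\in S^I$ for which some $j$-chain satisfies $z_i\in A_{l(i)}$ for all $i$. Then
\[
Q^{\otimes I}(\mathcal T)\le81^{|I|}\,4^{4rj}\prod_{i\in I}4^{-l(i)} .
\]
\end{lemma}

\begin{proof}
Fix an enumeration of $I$ by decreasing level. Given $z\in\mathcal T$ and an associated chain, insert the indices one by one into a buffer $B$. Each time $|B|$ reaches $4r$, proceed as follows.

Let $k$ be the level of the index just inserted. All the points $z_i$, $i\in B$, lie in $A_k$. Apply (F2) to the uniform law on these $4r$ points, counted with multiplicity. It provides $B_0\subset B$ with $|B_0|\le r$ such that $\cl_k(\{z_{i'}:i'\in B_0\})$ contains $z_i$ for at least $2r$ indices $i\in B$. Choose a set $B_1$ of $r$ such indices outside $B_0$, remove them from the buffer, and put $k(i)=k$ for $i\in B_1$.

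Put $k(i)=0$ for the indices that are never removed. Call the list of the pairs $(B_0,B_1)$ the \emph{schedule} of $z$. The removal times do not depend on $z$, so the schedule determines the $k(i)$. There are at most $(3^{4r})^{|I|/r}=81^{|I|}$ schedules.

Fix a schedule. Each removed coordinate $z_i$ must lie in a set of mass at most $4^{-k(i)}$, and this set depends only on coordinates that are removed later or never. Integrating the coordinates in their order of removal shows that the tuples with this schedule have mass at most $\prod_i4^{-k(i)}$.

Finally, for $0\le a<j$, every index with $k(i)\le a<l(i)$ is still in the buffer once all the levels above $a$ have been processed. There are thus at most $4r$ such indices. Summing over $a$ gives $\sum_i(l(i)-k(i))\le4rj$, and the lemma follows.
\end{proof}

We now prove the proposition. Losing a factor $2^j$ in cardinality, we may assume that $K=\{k:Q(A_k)>\eps4^{-k}\}$ is the same for all the chains of the family. Let $L=\lceil\log_2(1/\eps)\rceil$ and $I=K\times\{1,\dots,L\}\times\{1,\dots,r\}$, the level of an index being its first coordinate. For $z\in S^I$ and $k\in K$, set
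\[
U_k(z)=\bigcup_{t\le L}\cl_k(\{z_{k,t,1},\dots,z_{k,t,r}\}),\qquad\text{so that}\quad Q(U_k(z))\le L4^{-k}.
\]
Say that $z$ \emph{captures} a chain if $z_i\in A_{l(i)}$ for all $i$ and $Q(A_k\setminus U_k(z))\le\eps4^{-k}$ for all $k\in K$.

Fix a chain and $k\in K$, and choose the blocks $z_{k,t,\cdot}$ for $t=1,\dots,L$ in turn. Let $R$ be the part of $A_k$ not yet covered if this part has mass greater than $\eps4^{-k}$, and let $R=A_k$ otherwise. By (F2) applied to $Q(\cdot\mid R)$, the blocks in $R^r$ whose set $\cl_k$ covers at least half of $R$ have mass at least $\frac12(\eps4^{-k})^r$. After $L$ such blocks, the uncovered mass is at most $\eps4^{-k}$. The tuples capturing the chain therefore have mass at least $2^{-Lj}\eps^{|I|}\prod_i4^{-l(i)}$.

All these tuples belong to $\mathcal T$. By Lemma \ref{l:vol} and averaging, a single $z$ captures a proportion at least
\[
2^{-Lj}(\eps/81)^{rLj}4^{-4rj}\ge\exp\{-CVj\log^2(1/\eps)\}
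\]
of the family. For this $z$ and $k\in K$, apply (F1) to $Q(\cdot\mid U_k(z))$. It splits $\A$ into at most $\exp\{CV\log(1/\eps)\}$ groups, within each of which $Q((A\triangle A')\cap U_k(z))\le\eps4^{-k}$. If two captured chains fall in the same group for every $k\in K$, then $Q(A_k\triangle A'_k)\le3\eps4^{-k}$ for all $k\le j$, so they coincide. Hence $z$ captures at most $\exp\{CVj\log(1/\eps)\}$ chains, which completes the proof. \qed

\subsection{A Multiscale Maximal Inequality}

For $u\in(0,1)$, let $f_{s,u}$ be the smallest threshold test of $s$ with $Ff_{s,u}=u$. It is nondecreasing in $u$. Let $(M,P)$ be either $(n,G)$ or $(m,H)$, so that $MP\le NF$. With $\mathbb Z$ built from the corresponding sample, set
\[
D^P_k(s)=\sup_{u\in(0,1),\ u\le4^{2-k}}|\mathbb Z(f_{s,u})|,\qquad \Xi_j=\sup_{s\in\Sc_0}\Big(\frac1N\sum_{k\le j}4^kD^P_k(s)^2\Big)^{1/2}.
\]

\begin{lemma}\label{l:multi}
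If $J\ge2$ and $j\le J$, then $\Xi_j\le C\sqrt{\kappa_j}$ with probability at least $1-e^{-x-j-3}$.
\end{lemma}

\begin{proof}
The ranges of $u$ in the $D_k^P(s)$ are nested, so near-maximizers $u_k$ can be chosen nonincreasing in $k$. By duality, $\Xi_j$ is the supremum of $|\mathbb Z(h)|$ over the functions
\[
h=\frac1{\sqrt N}\sum_{k\le j}w_k2^kf_{s,u_k},\qquad s\in\Sc_0,\quad\|w\|_2\le1,\quad u_1\ge\dots\ge u_j,\quad u_k\le4^{2-k}.
\]
For any measure $Q$, if $|\varphi_k|\le1$ and $Q|\varphi_k|\le\eta4^{-k}$ for all $k$, then
\begin{equation}\label{eq:schur}
Q\Big(\sum_kw_k2^k\varphi_k\Big)^2\le\eta\sum_{k,l}|w_kw_l|2^{-|k-l|}\le3\eta\|w\|_2^2 .
\end{equation}
Thus $MPh^2\le NFh^2\le48$. By Lemma \ref{l:scales}(ii), we also have $|h|\le2^{j+1}/\sqrt N\le C/\sqrt{\kappa_j}$. In view of (F4) with $y=x+j+3\le4\kappa_j$, it suffices to show that $\E \Xi_j\le C\sqrt{Vj}$.

Attach to each $Z_i$ an independent uniform variable $\xi_i\in[0,1)$, and let $A_{s,u}=\{(z,\xi):\xi<f_{s,u}(z)\}$. These sets have the form $(\{s>t\}\times[0,1))\cup(\{s\ge t\}\times[0,\lambda))$. By Sauer's lemma, they have at most $(eD/V)^{2V}(D+1)$ traces on $D\ge V$ points, so their {\sc VC} dimension is at most $CV$. Define $\widetilde \Xi_j$ like $\Xi_j$, with $f_{s,u}(Z_i)$ replaced by $\I_{A_{s,u}}(Z_i,\xi_i)$. Jensen's inequality gives $\E \Xi_j\le\E\widetilde \Xi_j$.

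Let $Q_0=N^{-1}\sum_{i\le M}\delta_{(Z_i,\xi_i)}$ and $\Lambda=16+2^j\widetilde \Xi_j/\sqrt N$. For $k\le j$ and $u\le4^{2-k}$,
\[
Q_0(A_{s,u})\le u+2^{-k}\widetilde \Xi_j/\sqrt N\le\Lambda4^{-k}.
\]
Hence $(A_{s,u_k})_{k\le j}$ is a $j$-chain for the measure $Q=Q_0/\Lambda$. By \eqref{eq:schur}, the functions $\sum_kw_k2^k\I_{A_{s,u_k}}$ have $L^2(Q)$ norm at most $\sqrt3$. Combine \eqref{eq:schur} with Proposition \ref{p:chain} and a net of the unit ball of $\RR^j$. This shows that their covering number in $L^2(Q)$ at radius $\eta\le2$ is at most $\exp\{CVj\log^2(4/\eta)\}$. Then (F3) gives
\[
\E\widetilde \Xi_j\le C\sqrt{Vj}\;\E\sqrt\Lambda\le C\sqrt{Vj}\,\big(16+2^j\E\widetilde \Xi_j/\sqrt N\big)^{1/2}.
\]
We conclude by the usual self-bounding step, as in \cite{Bar16}. Since $2^j/\sqrt N\le3/\sqrt{Vj}$, the finite number $a=\E\widetilde \Xi_j/\sqrt{Vj}$ satisfies $a\le C\sqrt{16+3a}$. It is therefore bounded by an absolute constant.
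\end{proof}

\subsection{Proof of Theorem \ref{t:upper}}\label{pf:upper}

By \eqref{eq:rep}, and because $\wh\Gamma_s$ is $1$-Lipschitz,
\begin{equation}\label{eq:split}
p\Big|\frac1n\wh W^\phi_{n,m}(s)-W_\phi(s)\Big|\le\int_0^1|\phi_N-\phi|+\Big|\int_0^1\phi(1-u)\,d(\wh\Gamma_s-\Gamma_s)(u)\Big| .
\end{equation}

\paragraph{Discretization.} In the first integral, the inner intervals $((i-1)/N,i/N)$ contribute at most $\psi(1/N)/N$ in total. The two extreme intervals contribute at most $\psi(1/(N+1))/N+\int_0^{1/N}\psi$. The integral is thus at most $4\int_0^{1/N}\psi$. Moreover,
\[
\int_0^{1/N}\psi=\int_0^q\{\psi(u)-\psi(u+1/N)\}\,du+\int_q^{q+1/N}\psi\le\Omega(\tau)+\frac{\psi(q)}N\le p\rho_\phi ,
\]
since $q\ge1/N$ and $\tau\ge1/N$.

\paragraph{The favourable event.} By \eqref{eq:sym}, the last term of \eqref{eq:split} is unchanged when the samples are exchanged. So is $p\rho_\phi$, and we may assume that $p=q\le1/2$. Again by \eqref{eq:sym}, this term equals
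\[
\Big|\int\psi_+\,d(\wh\Gamma_s-\Gamma_s)-\int\psi_-\,d(\wh\Gamma_{-s}-\Gamma_{-s})\Big| .
\]
Consider the event on which (F5) holds for the positive sample with $y=x+3$ and, if $J\ge2$, the bound of Lemma \ref{l:multi} holds for all $j\le J$, both samples and both classes $\pm\Sc_0$. This event does not depend on $\phi$ and has probability at least $1-\delta$. We work on it and bound the integral of $\psi_+$. The other integral is treated identically.

Fix $s$ and drop it from the notation. Let $\alpha(u)=p(\wh G-G)f_{s,u}$ and $\beta(u)=(1-p)(\wh H-H)f_{s,u}$, and put
\[
a(t)=\sup_{u\le t}|\alpha(u)|,\qquad e(t)=\sup_{u\le t}\big(|\alpha(u)|+|\beta(u)|\big).
\]
A threshold test is a convex combination of two indicators of level sets, so
\begin{equation}\label{eq:a}
a(t)\le C\min\{q,\sqrt{q(V+x)/N}\}.
\end{equation}
If $J=1$, let $g=0$. Otherwise, let $g_k=2^k(D^G_k(s)+D^H_k(s))/(C_1\sqrt N)$ for $k\le J$ and $g_k=0$ for $k>J$. For a large enough absolute constant $C_1$, we have $g\in\G$. We claim that
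\begin{equation}\label{eq:claim}
0<u<t\le1/2\quad\text{and}\quad t-u<e(t)\qquad\Longrightarrow\qquad t\le u+Cb_g(u).
\end{equation}
If $t\le4^{2-J}$, then $t\le C\tau$ by Lemma \ref{l:scales}(i), and we are done. Otherwise $4^{1-k}<t\le4^{2-k}$ for some $2\le k<J$, and $e(t)\le C_12^{-k}g_k/\sqrt N$. If $u>4^{-k}$, this is at most $C_1b_g(u)$. If $u\le4^{-k}$, then
\[
3t/4<e(t)\le C_12^{-k}\sqrt{\kappa_J/N}\le C\sqrt{t\tau},
\]
and again $t\le C\tau$. This proves \eqref{eq:claim}.

\paragraph{Comparison of the gain curves.} The measures $\nu=d\Gamma$ and $\wh\nu=d\wh\Gamma$ are admissible. Evaluating the empirical curve at the test $f_{s,u}$ gives the identity
\[
\wh\Gamma\big(u+\alpha(u)+\beta(u)\big)=\Gamma(u)+\alpha(u).
\]
Let $I_t=(t-e(t),t)$. Taking $u=t$ gives $\wh\Gamma(t)-\Gamma(t)\le a(t)+\wh\nu(I_t)$. Taking $u=t-e(t)$ gives $\Gamma(t)-\wh\Gamma(t)\le a(t)+\nu(I_t)$, an inequality that is trivial when $t\le e(t)$. Since both curves lie in $[0,t]$ at the point $t$,
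\[
|\wh\Gamma(t)-\Gamma(t)|\le\min\{t,a(t)\}+\nu(I_t)+\wh\nu(I_t).
\]
For $t\le q$, we have $\min\{t,a(t)\}\le\nu_0(I_t)$, where $\nu_0$ is Lebesgue measure on $(0,q)$.

\paragraph{Integration.} Let $\mu$ be the Stieltjes measure of $-\psi_+$, which is carried by $(0,1/2]$. Fubini's theorem gives $\int\psi_+\,d(\wh\Gamma-\Gamma)=\int(\wh\Gamma-\Gamma)\,d\mu$. For any admissible $\nu'$, \eqref{eq:claim} and Lemma \ref{l:Omega} give
\[
\int\nu'(I_t)\,\mu(dt)\le\int\mu\big((u,u+Cb_g(u)]\big)\,\nu'(du)\le\Omega_+(Cb_g)\le C\,\Omega(b_g).
\]
The countably many jumps of $\psi_+$ play no role here, because $u\mapsto u+Cb_g(u)$ is injective. Apply this bound to $\nu$, $\wh\nu$ and $\nu_0$. On $(q,\infty)$, use \eqref{eq:a} and $\mu((q,\infty))\le\psi(q)$. We obtain $\int|\wh\Gamma-\Gamma|\,d\mu\le Cp\rho_\phi$, as required. \qed

\subsection{Proof of Theorem \ref{t:lower} and Proposition \ref{p:learn}}\label{pf:lower}

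Throughout this subsection, $V\ge5$ and $\delta\le1/8$. We combine standard testing arguments \cite[Chapter 2]{Tsy09} with a second moment computation over the paths of a tree, of the kind used in \cite{ACHZ08}.

\paragraph{A family of distributions.} Let $d=\lfloor(V+1)/6\rfloor$, so that $6d-1\le V\le10d$, and let $c_0=10^{-4}$. By greedy selection and Hoeffding's inequality, there is a set $\Sigma\subset\{0,1\}^d$ with pairwise Hamming distances at least $d/4$ and $|\Sigma|\ge e^{d/8}$. In particular, $|\Sigma|\ge2$.

Fix a depth $h\ge1$. For $i\le d$ and each binary word $w$ of length $k\in\{1,\dots,h\}$, take an interval $I_{i,w}\subset(0,1)$ of length $c_04^{-k}/d$. These intervals are chosen disjoint and adjacent, starting from $0$. The remaining interval $I_0$ has length at least $1-c_0$.

For $\theta=(\theta^1,\dots,\theta^d)\in(\{0,1\}^h)^d$, let $\sigma(\theta)$ be the vector of first letters, and let $\Theta=\{\theta:\sigma(\theta)\in\Sigma\}$. Put $A_k(\theta)=\bigcup_iI_{i,\theta^i|k}$, where $\theta^i|k$ is the prefix of length $k$. Given $\eps\in[0,1]^h$, let $P_\theta$ have density
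\[
(1-\zeta_\theta)/Z,\qquad\text{where}\quad\zeta_\theta=\sum_{k\le h}\eps_k\I_{A_k(\theta)},\quad Z=1-c_0\sum_{k\le h}4^{-k}\eps_k .
\]
If $\sigma(\theta)\ne\sigma(\theta')$, then at least $d/4$ of the pairs of paths $(\theta^i,\theta'^i)$ are disjoint. Hence
\begin{equation}\label{eq:sep}
P_\theta(A_k(\theta'))-P_\theta(A_k(\theta))\ge c_04^{-k}\eps_k/4\qquad(k\le h).
\end{equation}

\begin{lemma}\label{l:test}
Suppose that one of the following conditions holds:
\[
\text{(a)}\ \ M\sum_{k\le j}4^{-k}\eps_k^2\le4Vj\ \text{ for all }j\le h;\qquad\text{(b)}\ \ M\sum_{k\le h}4^{-k}\eps_k^2\le4x .
\]
Then every possibly randomized estimator $\hat\sigma$ based on $M$ draws from $P_\theta$ satisfies $\max_{\theta\in\Theta}\PP_\theta\{\hat\sigma\ne\sigma(\theta)\}\ge\delta$.
\end{lemma}

\begin{proof}
Suppose that all the error probabilities are below $\delta$.

(a) For $\sigma\in\Sigma$, let $\bar p_\sigma$ be the average of the densities of $P_\theta^{\otimes M}$ over the $\theta$ with $\sigma(\theta)=\sigma$. Draw two such $\theta,\theta'$ independently, and let $L_i$ be the length of the common prefix of $\theta^i$ and $\theta'^i$. The $L_i$ are independent, and $\PP\{L_i\ge l\}\le2^{1-l}$. We have
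\[
\int\frac{(1-\zeta_\theta)(1-\zeta_{\theta'})}{Z^2}\le1+2\int\zeta_\theta\zeta_{\theta'},\qquad M\int\zeta_\theta\zeta_{\theta'}\le\frac{4c_0V}d\sum_iL_i\le40c_0\sum_iL_i .
\]
For $a=80c_0$, we have $\E e^{aL_i}\le e^a/(2-e^a)\le e^{3a}$. Therefore $\int\bar p_\sigma^2\le e^{240c_0d}\le|\Sigma|^{1/2}$. Let $\PP_0$ refer to uniform observations on $(0,1)$. The Cauchy--Schwarz inequality gives $(7/8)^2\le|\Sigma|^{1/2}\,\PP_0\{\hat\sigma=\sigma\}$. Summing over $\sigma$ yields $|\Sigma|\le(8/7)^4<2$, a contradiction.

(b) Take $\theta,\theta'$ with $\sigma(\theta)\ne\sigma(\theta')$. Since $|\sqrt{1-\zeta_\theta}-\sqrt{1-\zeta_{\theta'}}|\le\zeta_\theta\vee\zeta_{\theta'}$, the Hellinger affinity of $P_\theta$ and $P_{\theta'}$ is at least $1-2c_0\sum_k4^{-k}\eps_k^2$. The affinity of their $M$-th powers is thus at least $e^{-16c_0x}=\delta^{16c_0}$. On the other hand, the Cauchy--Schwarz inequality on the event $\{\hat\sigma=\sigma(\theta)\}$ and on its complement bounds it by $2\sqrt\delta\le\delta^{1/6}$. This is a contradiction.
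\end{proof}

\paragraph{The classes.} In both constructions below, $\Sc_0=\{s_\theta:\theta\in\Theta\}$, and $s_\theta(z)$ depends on $\theta$ only through whether $z\in\bigcup_kA_k(\theta)$. Such a class satisfies Assumption \ref{h:vc}. Indeed, consider $D$ points, of which $D_i$ lie in $\bigcup_wI_{i,w}$. Among these $D_i$ points, the ones on the path $\theta^i$ are determined by the deepest of them, if there is any. So there are at most $\prod_i(1+D_i)\le(1+D/d)^d$ restrictions of $s_\theta$ to the $D$ points. Each restriction has at most $D+1\le(1+D/d)^d$ level sets. Shattering thus requires $2^{D/d}\le(1+D/d)^2$, whence $D\le6d-1\le V$.

Define $\rho^\pm$ by \eqref{eq:rho}, with $\Omega_\pm$ in place of $\Omega$. Then $\rho_\phi\le\rho^++\rho^-$.

\begin{lemma}\label{l:plus}
If $n\le m$, the conclusion of Proposition \ref{p:learn} holds for every $\phi$ with $\rho^+$ in place of $\rho_\phi$, and with all the $F_s$ continuous.
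\end{lemma}

\begin{proof}
We treat the two terms of $\rho^+$ separately. In each case, one sample has law $P_\theta$ and the other has a fixed law, so that it acts as a randomization. We show that, under the parameter $\theta$, the difference $W_\phi(s_\theta)-W_\phi(s_{\theta'})$ is at least $c$ times the term considered whenever $\sigma(\theta')\ne\sigma(\theta)$. Lemma \ref{l:test} then concludes, since a rule with values in $\Sc_0$ provides an estimator of $\sigma(\theta)$.

\emph{First term.} Take $h=1$, $M=n$ and $\eps_1=\min\{1,\sqrt{(V+x)/n}\}$, so that (a) or (b) holds. Let $G=P_\theta$ and let $H$ be uniform on $(1,2)$. Put $s_{\theta'}(z)=z$ on $A_1(\theta')\cup(1,2)$ and $s_{\theta'}(z)=z+2$ elsewhere. With $a=G(A_1(\theta'))$,
\[
pW_\phi(s_{\theta'})=\int_0^{pa}\phi+\int_{1-p(1-a)}^1\phi .
\]
The derivative of the right-hand side in $a$ is at most $-p\psi(p)$. By \eqref{eq:sep}, $W_\phi(s_\theta)-W_\phi(s_{\theta'})\ge c_0\eps_1\psi(p)/16$, as required.

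\emph{Second term: choice of $\eps$.} Take $h=J$ and $M=m$. Choose $g\in\G$ such that $\Omega_+(b_g)$ is at least half of its supremum. For $\eps\in[0,1]^J$, write
\[
b^\eps(u)=4^{-J}\eps_J+\sum_{k<J:\ 4^{-k}<u}4^{-k}\eps_k .
\]
Let $\eps^*_J=1$ and $\eps^*_k=2^kg_k/\sqrt N$ for $k<J$. By the definition of $J$, we have $\eps^*\in[0,1]^J$ and $N\sum_{k\le j}4^{-k}(\eps_k^*)^2\le2\kappa_j$ for all $j\le J$. If $J\ge2$, Lemma \ref{l:scales}(ii) and \eqref{eq:tail} give $b_g\le Cb^{\eps^*}$. If $J=1$, then $b^{\eps^*}=1/4$ and $\Omega_+(b_g)\le\Omega_+(1/2)$. In both cases, $\Omega_+(b_g)\le C\Omega_+(b^{\eps^*})$.

Split $\eps^*$ into the sum of two vectors, carrying the coordinates $k\le x/V$ and $k>x/V$ respectively. The first satisfies (b) and the second satisfies (a). By Lemma \ref{l:Omega}, one of them, denoted by $\eps$, has $\Omega_+(b^\eps)\ge c\,\Omega_+(b_g)$. Note that $\eps_J\in\{0,1\}$.

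\emph{Second term: the negative instances.} Let $H=P_\theta$. We describe $s_{\theta'}=-t_{\theta'}$ through a position $t_{\theta'}$. Let $t^*$ map each $I_{i,w}$ with $|w|=k$ affinely onto $(J-k,J-k+1)$, and $I_0$ affinely onto $(J,J+1)$. Put $t_{\theta'}=t^*$ on $I_0\cup\bigcup_kA_k(\theta')$, and $t_{\theta'}=t^*+J+1$ on the rest of $(0,1)$.

Under $P_\theta$, the position $t_\theta$ has a continuous distribution function $K$ that does not depend on $\theta$. Let $K'$ be that of $t_{\theta'}$, where $\sigma(\theta')\ne\sigma(\theta)$. By \eqref{eq:sep}, for $t\le J+1$,
\begin{equation}\label{eq:K}
K'(t)-K(t)\ge\frac{c_0}4\sum_{k\le J:\ J-k+1\le t}4^{-k}\eps_k .
\end{equation}

\emph{Second term: the positive instances.} Choose $E\subset(0,1/2)$, of measure $|E|=p$, that achieves at least half of the supremum defining $\Omega_+(c_0b^\eps/8)$. For $0<u<1/2$, let
\[
y(u)=u-\tfrac12|E\cap(0,u)|,\qquad T(u)=\max\{t:(1-p)K(t)\le y(u)\}.
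\]
Then $u/2\le y(u)\le(1-p)/2$. Since $K(J+1)>1/2$, we get $T(u)<J+1$ and $(1-p)K(T(u))=y(u)$. In particular, $T$ is strictly increasing. Let $G$ be the equal mixture of the uniform laws on $1+E$ and on $(2,3)$. For every $\theta'$, put $t_{\theta'}(1+u)=T(u)$, and $t_{\theta'}(z)=z+2J$ on $(2,3)$. The second half of $G$ is then always ranked last, and all the $F_s$ are continuous.

For $u\in E$, the $F$-mass ranked above the point $1+u$ by $s_\theta$ is $\frac12|E\cap(0,u)|+y(u)=u$. The mass ranked above it by $s_{\theta'}$ is $u+(1-p)(K'-K)(T(u))$. If $4^{-k}<u$, then $K(J-k+1)\le4^{-k}/2\le y(u)$, so that $T(u)\ge J-k+1$. If $\eps_J=1$, then $K(1)=0$, so that $T(u)\ge1$ for every $u$. By \eqref{eq:K}, the mass ranked above $1+u$ by $s_{\theta'}$ is therefore at least $u+c_0b^\eps(u)/8$. Consequently,
\[
p\{W_\phi(s_\theta)-W_\phi(s_{\theta'})\}\ge\frac12\int_E\big\{\psi_+(u)-\psi_+(u+c_0b^\eps(u)/8)\big\}\,du\ge c\,\Omega_+(b_g),
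\]
where Lemma \ref{l:Omega} is used in the last step.
\end{proof}

\paragraph{End of the proofs.} An estimator of $W_\phi$ with uniform error $t$ yields, by maximization, a rule with deficit at most $2t$. Lemma \ref{l:plus} thus gives Theorem \ref{t:lower} with $\rho^+$ when $n\le m$. By \eqref{eq:sym}, replacing $(\phi,s)$ by $(-\phi(1-\cdot),-s)$ changes the sign of $W_\phi$ and exchanges $\rho^+$ and $\rho^-$. This gives the theorem with $\rho^-$, hence with $\rho_\phi$. Exchanging the samples turns $pW_\phi$ into $\int_0^1\phi-pW_\phi$ and preserves $p\rho_\phi$, which settles the case $n>m$.

For Proposition \ref{p:learn}, the monotonicity condition means that $\psi_+-\psi_-$ is nonincreasing. Then $\Omega_-\le\Omega_+$ and $\rho_\phi\le2\rho^+$, so Lemma \ref{l:plus} applies. If $n=m$, performing both of the above transformations changes $W_\phi$ only by an additive constant, while exchanging $\rho^+$ and $\rho^-$. Lemma \ref{l:plus} then holds with the larger of the two. \qed

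\subsection{Proof of Proposition \ref{p:closed} and Corollary \ref{c:rootN}}\label{pf:closed}

Let $\Omega^*(b)=\int_0^\infty\{\psi(u)-\psi(u+b(u))\}\,du$, so that $q\Omega^*\le\Omega\le\Omega^*$. For $0<\lambda\le1$, the map $u\mapsto u+\lambda b_g(u)$ is an injective piecewise translation. Its range omits $(0,\lambda\tau)$ and, for each $k$, an interval $I_k$ of length $\lambda2^{-k}g_k/\sqrt N$ starting at $4^{-k}+\lambda b_g(4^{-k})$. Hence
\[
\Omega^*(\lambda b_g)=\int_0^{\lambda\tau}\psi+\sum_k\int_{I_k}\psi .
\]
For $\lambda=1$, the interval $I_k$ lies to the right of $4^{-k}\vee\tau$. For a small absolute $\lambda$, Lemma \ref{l:scales}(iv) shows that it lies to the left of $4^{-k}+(4^{-k}\vee\tau)/2\le4^{1-k}\vee\tau$. Since $\G$ is stable under the shift $g\mapsto(0,g_1,g_2,\dots)$, it follows that
\[
\sup_{g\in\G}\Omega^*(b_g)\asymp\int_0^\tau\psi+\frac1{\sqrt N}\sup_{g\in\G}\sum_kw_kg_k,\qquad w_k=2^{-k}\psi_\tau(4^{-k}).
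\]
Let $m_i$ be the Euclidean norm of $w$ on the block $2^i\le k<2^{i+1}$, for $i\ge0$. Then
\[
\sup_{g\in\G}\sum_kw_kg_k\asymp\sqrt x\,\|w\|_2+\sqrt V\sum_{i\ge0}2^{i/2}m_i .
\]
For the upper bound, note that the coordinates $k\le x/V$ of $g$ have squared norm at most $2x$, and that the others have squared norm at most $4V2^i$ on the $i$-th block. For the lower bound, note that $\G$ contains every nonnegative $g$ with $\|g\|_2^2\le x$, and every nonnegative $g$ with squared norm at most $V2^{i-1}$ on the $i$-th block for all $i$.

Let $T_j=(\sum_{k\ge j}w_k^2)^{1/2}$. From $m_i\le T_{2^i}\le\sum_{i'\ge i}m_{i'}$ and the monotonicity of $T_j$, we get
\[
\sum_i2^{i/2}m_i\asymp\sum_i2^{i/2}T_{2^i}\asymp\sum_jj^{-1/2}T_j .
\]
As $\psi_\tau$ is nonincreasing, $\int_0^t\psi_\tau^2\asymp T_j^2$ for $4^{-j}\le t\le4^{1-j}$. The last sum is therefore of order $\|\psi_\tau\|_{(2}$, and $\|w\|_2\asymp\|\psi_\tau\|_2$. Thus $\sup_\G\Omega^*(b_g)\asymp\bar\rho_\phi$.

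It remains to bound the first term in the bracket of \eqref{eq:rho} by $C\bar\rho_\phi$. If $q\le\tau$, use $q\psi(q)\le\int_0^\tau\psi$. If $q>\tau$, use $\sqrt q\,\psi(q)\le\|\psi_\tau\|_2\le C\|\psi_\tau\|_{(2}$. This proves Proposition \ref{p:closed}.

For the corollary, let $a=\min(\tau,1/2)$. The Cauchy--Schwarz inequality and Lemma \ref{l:scales}(iii) give
\[
\int_0^\tau\psi\le2\sqrt{\frac{V\log(e/a)+x}N}\Big(\int_0^a\psi^2\Big)^{1/2}.
\]
Restricting the integral that defines $\|\psi\|_{(2}$ to $t>a$ shows that $\sqrt{\log(e/a)}\,(\int_0^a\psi^2)^{1/2}\le C\|\psi\|_{(2}$. Together with $\psi_\tau\le\psi$, Proposition \ref{p:closed} and Theorem \ref{t:upper}, this gives the first assertion. For the converse, $\tau\to0$ as $N\to\infty$, so that $\|\psi_\tau\|_{(2}\to\|\psi\|_{(2}$ by monotone convergence. Proposition \ref{p:closed} and Theorem \ref{t:lower} conclude. \qed

\end{document}
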